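\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathbf F}
\newcommand{\HBM}{\mathrm H^{\mathrm{BM}}}
\newcommand{\phihat}{\hat\phi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{A direct proof of the tropical Lefschetz $(1,1)$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jell, Rau and Shaw proved that an integral homology class of type $(n-1,n-1)$ on an $n$-dimensional tropical manifold comes from a tropical cycle exactly when the eigenwave annihilates it. We give a short proof on the level of chains. A representative of the class is integrated along its support, and the primitive is realised as the jump of a discontinuous piecewise affine function. The slopes of this function form a homology to a tropical cycle. Neither Poincar\'e duality nor sheaf cohomology is used.
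\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Lefschetz, every integral cohomology class of type $(1,1)$ on a smooth complex projective variety is the class of a divisor. Jell, Rau and Shaw \cite{JRS} found the tropical counterpart of this statement. In this paper we prove their theorem by a direct construction.

The setting is the tropical homology of Itenberg, Katzarkov, Mikhalkin and Zharkov \cite{IKMZ}. A $(p,q)$-chain on a tropical manifold $X$ is a sum of $q$-simplices with $p$-vectors as coefficients, and locally finite chains compute the Borel--Moore groups $\HBM_{p,q}(X,\Z)$. Equipping the facets of a tropical $k$-cycle with their weighted volume elements gives its fundamental class in $\HBM_{k,k}(X,\Z)$. Mikhalkin and Zharkov \cite{MZ} defined the eigenwave
\[
\phihat\colon \HBM_{p,q}(X,\Z)\to \HBM_{p+1,q-1}(X,\R)
\]
and observed that it vanishes on fundamental classes. In codimension one this is the only obstruction.

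\begin{thm}[{\cite[Theorem 1.1]{JRS}}]\label{thm:main}
Let $X$ be an $n$-dimensional tropical manifold. A class $\beta\in \HBM_{n-1,n-1}(X,\Z)$ is the fundamental class of a tropical cycle of codimension one if and only if $\phihat(\beta)=0$ in $\HBM_{n,n-2}(X,\R)$.
\end{thm}

The proof in \cite{JRS} passes through cohomology. The tropical exponential sequence produces a line bundle, a vanishing theorem produces a rational section, and the divisor of the section is compared with the Chern class by a cap product. The return to homology requires integral Poincar\'e duality in place of the real version of \cite{JSS}. It is proved with tropical modifications, Orlik--Solomon algebras and a Mayer--Vietoris argument. Gross and Shokrieh \cite{GS} later treated the cycle class map and duality by means of Verdier duality, and Aksnes \cite{Aks} characterised the fans on which duality holds locally. In arbitrary codimension, Amini and Piquerez \cite{AP} used tropical Hodge theory to prove the analogue of Theorem \ref{thm:main} with rational coefficients, for smooth projective tropical varieties that are rationally triangulable.

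To prove Theorem \ref{thm:main} we stay in homology. Represent $\beta$ by a cycle $a$ on a polyhedral set of dimension $n-1$. This is a tropical cycle precisely when the one-form $u\mapsto a\wedge u$ vanishes along its support. The condition $\phihat(\beta)=0$ allows us to choose affine primitives of this one-form which again form a cycle. We call such a system of affine maps a closed jump, see Definition \ref{def:jump}. The main step is the following.

\begin{thm}\label{thm:jump}
Every closed jump on a tropical manifold is the jump of a piecewise affine function with integral slopes.
\end{thm}

On an $n$-dimensional cell, one-forms and $(n-1)$-vectors are the same thing. The differential of the function in Theorem \ref{thm:jump} is therefore an $(n-1,n)$-chain $b$, and $a-\partial b$ is the desired tropical cycle.

To prove Theorem \ref{thm:jump} we solve the problem locally and take a minimum of the local solutions. The local problem needs the vanishing of a single homology group of a matroidal fan. This vanishing is a special case of \cite[Proposition 5.5]{JRS}, but it has a direct proof by lexicographic elimination, which we give in Section \ref{sec:fans}.

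Several ingredients have predecessors. Our computation of primitives is a homological form of \cite[Proposition 3.5]{JRS}. Our function plays the part of the rational section in that paper, and its slopes are turned into a chain as in \cite[Lemma 4.16]{JRS}. The order used in Section \ref{sec:fans} is Bj\"orner's shelling \cite{Bj80}, and the test forms there are modelled on broken circuit bases, compare \cite{Bj82,Zha}. Patching by minima imitates a device from pluripotential theory \cite{Ric}. We do not reprove Poincar\'e duality or the results of \cite{JRS} on line bundles, and we do not use them.

\section{Preliminaries}

Throughout the paper $X$ is a tropical manifold of dimension $n\ge1$ with a rational polyhedral structure, as in \cite[Definitions 2.2 and 5.1]{JRS}. It need not be compact, and it may have points at infinity. We write $\T=[-\infty,\infty)$, and $X^\circ$ for the set of points of sedentarity zero.

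\subsection{Charts and regular subsets}

Let $M$ be a loopless matroid of rank $d+1$ on a set $E$, and put $e_G=\sum_{i\in G}e_i$ for $G\subset E$. Each chain of nonempty proper flats $G$ gives a unimodular cone in $\R^E/\R e_E$, spanned by the corresponding vectors $e_G$. The union of these cones, taken up to lattice isomorphism, is a \emph{matroidal fan} of dimension $d$, and the cones form its \emph{fine structure}. Tangent cones of matroidal fans are matroidal, and so are their products with $\R$ \cite[Lemmas 2.1 and 2.2]{FR}.

Hence every $x\in X$ is the centre of a \emph{standard chart}. This is a chart onto an open subset of $\T^k\times V$ which sends $x$ to $(-\infty,\dots,-\infty,0)$, where $V\subset\R^r$ is a matroidal fan of dimension $d=n-k$. We denote the coordinates by $(t,y)$ and the $t$-directions by $e_1,\dots,e_k$. A \emph{fan structure} $\Sigma$ on $V$ is a rational fan with support $V$, and $\Sigma_q$ is its set of $q$-dimensional cones. Every fan structure has a unimodular refinement \cite[Theorem 11.1.9]{CLS}.

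In a standard chart put
\[
\nu=\max(0,t_1,\dots,t_k,|y_1|,\dots,|y_r|).
\]
If the compact set $\{\nu\le2\varepsilon\}$ lies in the chart, we call $\{\nu<2\varepsilon\}$ a \emph{box} and $\{\nu<\varepsilon\}$ its \emph{core}. Since $t$ can be translated, every point is the centre of arbitrarily small boxes. By exhausting $X$ with compact sets, any open cover can be refined to a locally finite family of boxes whose cores cover $X$.

\begin{defn}
A subset of $X$ is \emph{regular} if near every point it has the form $\T^k\times S$ in a standard chart centred there, with $S$ a union of open cones of a fan structure on $V$. A \emph{wall set} is a closed regular subset of dimension at most $n-1$. A point of a wall set $Y$ is \emph{generic} if it lies in $X^\circ$ and $Y$ is an affine space of dimension $n-1$ near it.
\end{defn}

This does not depend on the chart. Indeed, the $y$-coordinates of a second standard chart with the same centre are integral affine functions which are finite at the centre, so they do not involve $t$. Boxes are regular, and regularity is preserved by complements, closures and locally finite unions. A wall set meets $X\setminus X^\circ$ in dimension at most $n-2$.

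\subsection{Tropical homology and the eigenwave}\label{sec:homology}

For a rational polyhedron $\sigma$ let $\LL(\sigma)$ be its tangent space and $\LL_\Z(\sigma)$ the lattice in it. If $\sigma$ is oriented, $\Lambda_\sigma$ denotes the positive generator of $\bigwedge^{\dim\sigma}\LL_\Z(\sigma)$. At the centre $x$ of a standard chart, $\F_p(x)$ is the sum of the spaces $\bigwedge^p\LL(\sigma)$ over the cones $\sigma$ of $V$, and $\F_p^\Z(x)$ is its set of integral points. For a cell or simplex we use the groups at its interior points. In the boundary operator, coefficients pass to a face by inclusion, after projecting along those $e_i$ for which $t_i$ becomes $-\infty$. Note that $\F_n=0$ outside $X^\circ$. We write $[\Delta:\Gamma]$ for incidence signs and $a_\Delta$ for the coefficient of $\Delta$ in a chain $a$.

We use the following foundations of the theory, see \cite[Section 2.2]{MZ} and \cite[Remark 2.8 and Section 4.3]{JRS}.

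\begin{itemize}
\item The groups $\HBM_{p,q}$ are computed by the simplicial chains of a locally finite triangulation compatible with the polyhedral structure. Vertices are ordered by decreasing sedentarity, and the last vertex $x_\Delta$ of a simplex $\Delta$ has the sedentarity of its interior. The triangulation can be \emph{adapted} to given wall sets, meaning that they and their sets of non-generic points are subcomplexes.
\item For a stratification into open cells on which $\F_p$ is constant, Borel--Moore homology is computed by the cellular complex, which has one summand $\F_p(\sigma)$ for each cell $\sigma$.
\item A tropical cycle of dimension $n-1$ is a closed rational polyhedral subspace with integer weights $\omega$ such that the chain $\sum\omega(\Delta)\Lambda_\Delta\otimes\Delta$ is closed. This chain represents its fundamental class.
\end{itemize}

The coefficient of an $(n-1)$-cycle supported on a wall set is locally constant at generic points. These coefficients determine its class, because the remaining points form a set of dimension at most $n-2$. So we may regard such a cycle as a chain of any adapted triangulation.

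The eigenwave sends $v\otimes[x_0,\dots,x_q]$ to $v\wedge(x_q-x_{q-1})\otimes[x_0,\dots,x_{q-1}]$, with the coefficient projected to the stratum of this face \cite[Definition 2.9]{JRS}. Let $a$ be an $(n-1,n-1)$-chain and $\Gamma$ an $(n-2)$-simplex. If $\Gamma$ lies at infinity, then $\phihat(a)_\Gamma\in\F_n(\Gamma)=0$. Otherwise
\begin{equation}\label{eq:wave}
\phihat(a)_\Gamma=(-1)^{n-1}\sum_{\Delta\supset\Gamma}[\Delta:\Gamma]\,a_\Delta\wedge(x_\Delta-x_\Gamma),
\end{equation}
since $x_\Delta=x_\Gamma$ unless $\Gamma$ is the face opposite to $x_\Delta$, which has sign $(-1)^{n-1}$.

\section{Chains on matroidal fans}\label{sec:fans}

In this section $V$ is a matroidal fan of dimension $d\ge1$ and $\Sigma$ is a fan structure on $V$ with oriented cones. We prove the two properties of $V$ that are needed for Theorem \ref{thm:jump}. A facet $\sigma$ of the fine structure is a flag of flats
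\[
\emptyset=G_0\subsetneq G_1\subsetneq\dots\subsetneq G_d\subsetneq G_{d+1}=E,
\]
and $\Lambda_\sigma=\pm e_{G_1}\wedge\dots\wedge e_{G_d}$. Omitting $G_i$ gives a face $\sigma_i$, and omitting $G_i$ and $G_j$ gives a face $\sigma_{ij}$. We set $\sigma_{ii}=\sigma_i$.

\begin{lemma}\label{lem:wall}
Let $\tau\in\Sigma_{d-1}$. Real numbers $\lambda_\sigma$, indexed by the facets containing $\tau$, satisfy $\sum_\sigma\lambda_\sigma[\sigma:\tau]\Lambda_\sigma=0$ if and only if they are all equal.
\end{lemma}

\begin{proof}
The statement is local at a general point of $\tau$. If this point is interior to a facet of the fine structure, there are two opposite terms. So we may assume that $\Sigma$ is the fine structure and $\tau=\sigma_i$. The facets containing $\tau$ correspond to the flats $G$ strictly between $G_{i-1}$ and $G_{i+1}$, and the relation says that $\sum\lambda_Ge_G\in\LL(\tau)$. The sets $G\setminus G_{i-1}$ partition $G_{i+1}\setminus G_{i-1}$, and the coordinates of a vector in $\LL(\tau)$ are constant on the latter set. Thus the relation forces the $\lambda_G$ to be equal. Conversely, $\sum e_G$ is the sum of $e_{G_{i+1}}$ and a multiple of $e_{G_{i-1}}$.
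\end{proof}

For $\rho\in\Sigma$ consider the complex
\[
C_q(\rho)=\bigoplus_{\tau\in\Sigma_q,\ \tau\supset\rho}\F_d^\Z(\tau),\qquad (\partial c)_\mu=\sum_{\tau\supset\mu}[\tau:\mu]\,c_\tau .
\]

\begin{prop}\label{prop:exact}
The complex $C_\bullet(\rho)$ is exact in degree $d-1$.
\end{prop}

\begin{proof}
This is a cellular complex of the tangent cone of $V$ at an interior point of $\rho$, which is again a matroidal fan. Its homology does not depend on the subdivision. We may therefore assume that $\rho=\{0\}$ and that $\Sigma$ is the fine structure.

Fix a total order on $E$. To a facet $\sigma$ attach the word $w(\sigma)=w_0\cdots w_d$ with $w_l=\min(G_{l+1}\setminus G_l)$. Its letters form a basis $B$ of the matroid, and $G_l$ is the closure of $\{w_0,\dots,w_{l-1}\}$. So the word determines the facet, and we order the facets lexicographically. Call $i\in\{1,\dots,d\}$ a \emph{descent} of $\sigma$ if $w_{i-1}>w_i$, and an \emph{ascent} otherwise. Let $\xi_\sigma$ be the integral $d$-form obtained by projecting to $\Z^B/\Z e_B\cong\Z^d$ and taking the determinant. Then $\xi_\sigma(\Lambda_\sigma)=\pm1$. We make two observations.

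\begin{itemize}
\item[(a)] If $i$ is an ascent, then $\Lambda_\sigma$ is a linear combination of the $\Lambda_{\sigma'}$ with $\sigma'\supset\sigma_i$ and $\sigma'>\sigma$.
\item[(b)] If $i$ and $j$ are descents, possibly equal, then $\xi_\sigma(\Lambda_{\sigma'})=0$ for all $\sigma'\supset\sigma_{ij}$ with $\sigma'>\sigma$.
\end{itemize}

In case (a), the flat $G_i$ contains the least element of $G_{i+1}\setminus G_{i-1}$. Hence $\sigma$ is the first facet containing $\sigma_i$, and Lemma \ref{lem:wall} applies. For (b), let $\sigma'\supset\sigma_{ij}$ have flats $G'_l$ and suppose that $\xi_\sigma(\Lambda_{\sigma'})\ne0$. Then the sets $G'_l\cap B$, for $0\le l\le d+1$, increase strictly, so $G'_{l+1}\setminus G'_l$ contains exactly one letter $w'_l\in B$. Since $G'_l=G_l$ for $l\ne i,j$, the word $w'$ arises from $w(\sigma)$ by permuting letters within decreasing runs. Thus $w'\le w(\sigma)$. Moreover, $w(\sigma')\le w'$ holds letter by letter. Hence $\sigma'\le\sigma$, which proves (b).

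Now let $c\in C_{d-1}(\{0\})$ be a cycle. Suppose that every $c_\tau$ is a real linear combination of the $\Lambda_{\sigma'}$ with $\sigma'\supset\tau$ and $\sigma'\ge\sigma$. This is true when $\sigma$ is the first facet. The vector $\Lambda_\sigma$ occurs only in the coefficients
\[
c_{\sigma_i}=m_i\Lambda_\sigma+(\text{terms from later facets}).
\]
If $i$ is a descent, then $m_i=\pm\xi_\sigma(c_{\sigma_i})$ is an integer by (b). After subtracting an integer multiple of $\partial(\Lambda_\sigma\otimes\sigma)$, we may assume that $m_i=0$ for one descent $i$, if there is one. For any other descent $j$, applying $\xi_\sigma$ to $(\partial c)_{\sigma_{ij}}=0$ and using (b) gives $m_j=0$. At the ascents we remove $\Lambda_\sigma$ by (a). The new cycle involves only facets later than $\sigma$. After the last facet it is zero, so $c$ is a boundary.
\end{proof}

\section{Functions with prescribed jumps}

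Here we prove Theorem \ref{thm:jump}. In a standard chart with a fan structure $\Sigma$, we identify $\F_n(\R^k\times\tau)$ with $\F_d(\tau)$ by wedging with $e_1\wedge\dots\wedge e_k$, and we orient $\R^k\times\tau$ accordingly.

\begin{defn}\label{def:jump}
A \emph{jump} $g$ on a wall set $Y$ assigns to each generic point $x$ and each orientation of $Y$ at $x$ an element $g(x)\in\F_n(x)$, which changes sign with the orientation. We extend $g$ by zero and disregard sets of dimension at most $n-2$. We require that near the centre of each standard chart, for a suitable $\Sigma$, the jump is supported on the sets $\R^k\times\tau$ with $\tau\in\Sigma_{d-1}$, and is given there by affine maps of $y$ alone,
\[
g_\tau\colon\tau\to\F_d(\tau),\qquad dg_\tau(\LL_\Z(\tau))\subset\F_d^\Z(\tau).
\]
The jump is \emph{closed} if
\begin{equation}\label{eq:closed}
\sum_{\tau\supset\mu}[\tau:\mu]\,g_\tau|_\mu=0\qquad\text{for all }\mu\in\Sigma_{d-2}.
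\end{equation}
\end{defn}

\begin{defn}
A \emph{piecewise affine function} is a real function $f$, defined outside a wall set, with the following property. Near the centre of each standard chart, for a suitable $\Sigma$, it is given over the interior of each facet $\sigma$ by an affine function $f_\sigma(y)$ with integral slope. No continuity is required. The \emph{jump of $f$} is defined by
\[
(Jf)_\tau=\sum_{\sigma\supset\tau}[\sigma:\tau]\,f_\sigma|_\tau\,\Lambda_\sigma .
\]
\end{defn}

These conditions and formulas are compatible with refinement of $\Sigma$, and they make sense on open subsets of $X$. Fix a closed jump $g$. By a \emph{solution} on an open set we mean a piecewise affine function on it with $Jf=g$.

\begin{lemma}\label{lem:local}
Every point of $X$ has a neighbourhood with a bounded solution.
\end{lemma}

\begin{proof}
Work in a standard chart centred at the point. If $d=0$, take $f=0$. Otherwise choose $\Sigma$ unimodular. For a ray $\rho$ with primitive generator $u_\rho$, let $\varphi_\rho$ be the continuous function on $V$ which is linear on each cone, equals $1$ at $u_\rho$, and vanishes on the other rays. It has integral slopes, and
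\[
g_\tau=g_\tau(0)+\sum_{\rho\subset\tau}\varphi_\rho\cdot dg_\tau(u_\rho).
\]
Evaluating \eqref{eq:closed} at the origin shows that $(g_\tau(0))_\tau$ is a cycle in $C_{d-1}(\{0\})\otimes\R$. Differentiating it along $u_\rho$ shows that $(dg_\tau(u_\rho))_{\tau\supset\rho}$ is a cycle in $C_{d-1}(\rho)$. By Proposition \ref{prop:exact} these cycles are the boundaries of chains $(h_\sigma\Lambda_\sigma)_\sigma$ and $(h^\rho_\sigma\Lambda_\sigma)_{\sigma\supset\rho}$, with $h_\sigma\in\R$ and $h^\rho_\sigma\in\Z$. Put
\[
f_\sigma=h_\sigma+\sum_{\rho\subset\sigma}h^\rho_\sigma\,\varphi_\rho .
\]
Since $\varphi_\rho$ vanishes on $\tau$ unless $\rho\subset\tau$, we get $(Jf)_\tau=g_\tau$. The function $f$ does not depend on $t$, so it is bounded on a box.
\end{proof}

\begin{lemma}\label{lem:min}
Let $f$ and $f'$ be solutions on an open set, and let $\chi$ be a continuous piecewise affine function on it. Then $f+\chi$ and $\min(f,f')$ are solutions.
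\end{lemma}

\begin{proof}
Both functions are piecewise affine. Choose a local fan structure which suits all functions involved, and let $y$ be a point of $\tau\in\Sigma_{d-1}$. Lemma \ref{lem:wall} gives $J\chi=0$. It also shows that $f_\sigma(y)-f'_\sigma(y)$ is the same for all facets $\sigma\supset\tau$. Hence the one-sided limits of $\min(f,f')$ at $y$ are either all those of $f$ or all those of $f'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
By Lemma \ref{lem:local} there is a locally finite family of boxes $U_\alpha=\{\nu_\alpha<2\varepsilon_\alpha\}$, whose cores cover $X$, with bounded solutions $f_\alpha$ on $U_\alpha$. Each $U_\alpha$ meets only finitely many boxes $U_\gamma$. Let $M_\alpha$ be a common bound for the corresponding $|f_\gamma|$, including $|f_\alpha|$. Choose integers $N_\alpha>4M_\alpha/\varepsilon_\alpha$ and set
\[
\chi_\alpha=N_\alpha\max(0,\nu_\alpha-\varepsilon_\alpha),\qquad
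f(x)=\min_{\alpha\,:\,x\in U_\alpha}\bigl(f_\alpha(x)+\chi_\alpha(x)\bigr).
\]
Suppose that $x\in U_\alpha$ lies outside the compact set $K_\alpha=\{\nu_\alpha\le\frac32\varepsilon_\alpha\}$, and choose $\gamma$ so that $x$ lies in the core of $U_\gamma$. Then
\[
f_\alpha(x)+\chi_\alpha(x)>M_\alpha\ge f_\gamma(x)=f_\gamma(x)+\chi_\gamma(x).
\]
Thus the index $\alpha$ can attain the minimum only on $K_\alpha$. Near any point $x_0$, the function $f$ is therefore the minimum of the finitely many $f_\alpha+\chi_\alpha$ with $x_0\in K_\alpha$, all of which are defined near $x_0$. By Lemma \ref{lem:min}, $f$ is a solution on $X$.
\end{proof}

\section{From homology classes to tropical cycles}

In this section we prove Theorem \ref{thm:main}. We first move chains into a wall set and then integrate them along it.

\begin{lemma}\label{lem:walls}
There is a wall set $Y$ with the following properties.
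\begin{enumerate}
\item[(1)] The complement $X\setminus Y$ is locally of the form $\T^k\times\R^{n-k}$.
\item[(2)] In an adapted triangulation, let $c$ be an integral $(n-1,n-1)$-chain or a real $(n,n-1)$-chain. If $\partial c$ is supported on $Y$, then $c$ differs by a boundary from a chain supported on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a locally finite cover by boxes $U_1,U_2,\dots$ and put $W_j=U_j\setminus\bigcup_{i<j}\overline{U_i}$. These regular open sets are disjoint and cover $X$ up to the boundaries of the boxes. Work in the chart of $U_j$. Since $W_j$ is regular and $\overline{U_j}$ is compact, there is an $s<0$ such that, for each $i$, membership in $W_j$ does not depend on $t_i$ in the range $t_i\le s$. Cut $W_j$ along the hyperplanes $t_i=s$. The part on which $t_i<s$ exactly for $i\in I$ is the product of $[-\infty,s)^I$ with a bounded polyhedral set in the other coordinates. Cut this set into convex pieces by finitely many rational hyperplanes, including those that define the cones of $V$, and keep the open pieces $Q$ of top dimension. We obtain disjoint regular open \emph{chambers} $[-\infty,s)^I\times Q$. The complement $Y$ of all chambers is a wall set satisfying (1).

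The quotient of the Borel--Moore complex of $X$ by that of $Y$ is the product of the complexes of the chambers. So for (2) it suffices to show that $\HBM_{n-1,n-1}$ and $\HBM_{n,n-1}$ vanish on each chamber. The sedentarity strata of a chamber are open cells, and its cellular complex in degrees $n$ and $n-1$ is
\[
\textstyle\bigwedge^p\Z^n\longrightarrow\bigoplus_{i\in I}\bigwedge^p(\Z^n/\Z e_i),
\]
where the $e_i$ are part of a basis. For $p=n$ the target is zero. For $p=n-1$ the map is, up to signs, a coordinate projection. In both cases it is surjective, also after tensoring with $\R$.
\end{proof}

\begin{prop}\label{prop:primitive}
Let $Y$ be as in Lemma \ref{lem:walls}, and let $\beta\in\HBM_{n-1,n-1}(X,\Z)$ satisfy $\phihat(\beta)=0$. Then there are a cycle $a$ supported on $Y$ which represents $\beta$, and a closed jump $g$ on $Y$, such that
\begin{equation}\label{eq:primitive}
dg(u)=a\wedge u
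\end{equation}
for all vectors $u$ tangent to $Y$ at generic points.
\end{prop}

\begin{proof}
By Lemma \ref{lem:walls} we can represent $\beta$ by a cycle $a$ supported on $Y$. Then $\phihat(a)$ is supported on $Y$, and $\phihat(a)=\partial c$ for a real $(n,n-1)$-chain $c$. By the same lemma we may take $c$ supported on $Y$. On each $(n-1)$-simplex $\Delta\subset Y$ define
\[
g_\Delta(x)=a_\Delta\wedge(x-x_\Delta)+(-1)^{n-1}c_\Delta\ \in\ \F_n(\Delta),\qquad x\in\Delta\cap X^\circ .
\]
These maps satisfy \eqref{eq:primitive}, so their linear parts are integral. Let $\Gamma$ be an $(n-2)$-simplex and $x\in\Gamma\cap X^\circ$. Writing $x-x_\Delta=(x-x_\Gamma)-(x_\Delta-x_\Gamma)$ and using \eqref{eq:wave}, we find
\begin{equation}\label{eq:cycle}
\sum_{\Delta\supset\Gamma}[\Delta:\Gamma]\,g_\Delta(x)
=(\partial a)_\Gamma\wedge(x-x_\Gamma)+(-1)^{n-1}\bigl(\partial c-\phihat(a)\bigr)_\Gamma=0 .
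\end{equation}

It remains to check the local form required in Definition \ref{def:jump}. Near the centre of a standard chart, choose $\Sigma$ so that $Y$ is a union of sets $\T^k\times\tau$. Let $\tau\in\Sigma_{d-1}$ be one of the cones that occur. Orient the simplices coherently along the interior of $\R^k\times\tau$. By $\partial a=0$ and \eqref{eq:cycle}, adjacent simplices there have the same coefficient and the same affine map. So $a$ and $g$ are given by one multivector $a_\tau$ and one affine map $g_\tau$, and \eqref{eq:cycle} becomes \eqref{eq:closed}.

Finally, an $(n-2)$-simplex meeting the interior of the face $\{t_i=-\infty\}$ of $\T^k\times\tau$ bounds exactly one $(n-1)$-simplex of $Y$. Thus $\partial a=0$ says that $a_\tau$ projects to zero along $e_i$, that is, $a_\tau\wedge e_i=0$ (compare \cite[Section 2.2]{MZ}). By \eqref{eq:primitive}, $g_\tau$ does not depend on $t$.
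\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the chain of a tropical cycle, every term in \eqref{eq:wave} is a multiple of $\Lambda_\Delta\wedge(x_\Delta-x_\Gamma)=0$. So fundamental classes lie in the kernel of $\phihat$.

Conversely, suppose that $\phihat(\beta)=0$, and take $Y$, $a$ and $g$ from Proposition \ref{prop:primitive}. Theorem \ref{thm:jump} provides a piecewise affine function $f$ with $Jf=g$. Choose a wall set $Y'\supset Y$ outside which $f$ is locally affine, and a triangulation adapted to $Y$ and $Y'$. On the interior of an $n$-simplex $\Delta$, the function $f$ agrees with an affine function $f_\Delta$ of integral slope. The wedge product pairs $\bigwedge^{n-1}\LL_\Z(\Delta)$ perfectly with $\LL_\Z(\Delta)$. Hence there is a unique $b_\Delta\in\bigwedge^{n-1}\LL_\Z(\Delta)$ with
\[
b_\Delta\wedge u=df_\Delta(u)\,\Lambda_\Delta\qquad\text{for all }u\in\LL(\Delta).
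\]
Put $b=\sum b_\Delta\otimes\Delta$. The integral cycle $z=a-\partial b$ represents $\beta$. We compute its coefficient at an $(n-1)$-simplex $\Gamma$.

First let $\Gamma\not\subset Y'$, so that $a_\Gamma=0$. If the interior of $\Gamma$ lies in $X^\circ$, then $\Gamma$ bounds two $n$-simplices with the same slope, whose contributions cancel. If $\Gamma$ lies in $\{t_i=-\infty\}$, then $f$ is independent of $t_i$ near its interior. So $b_\Delta\wedge e_i=0$ for the adjacent simplex $\Delta$, and $b_\Delta$ projects to zero. In both cases $z_\Gamma=0$.

Now let $\Gamma\subset Y'$, so that its interior lies in $X^\circ$. Along $\Gamma$ the equation $Jf=g$ reads
\[
\sum_{\Delta\supset\Gamma}[\Delta:\Gamma]\,f_\Delta\,\Lambda_\Delta=g .
\]
Differentiating in a direction $u\in\LL(\Gamma)$ and using \eqref{eq:primitive} gives $(\partial b)_\Gamma\wedge u=a_\Gamma\wedge u$. Thus $z_\Gamma\wedge u=0$ for all $u\in\LL(\Gamma)$. Extending a basis of $\LL_\Z(\Gamma)$ to a basis of the ambient lattice, we see that the integral $(n-1)$-vector $z_\Gamma$ equals $\omega(\Gamma)\Lambda_\Gamma$ for an integer $\omega(\Gamma)$.

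Since $z$ is closed, $\omega$ is locally constant at generic points of $Y'$. The closure of $\{\omega\ne0\}$ is therefore a wall set of pure dimension $n-1$, or empty. With the weights $\omega$ it is a tropical cycle whose chain is $z$, and so its fundamental class is $\beta$.
\end{proof}

\section{A corollary and an example}

The cycle constructed above is supported on a wall set. Applying the construction to a fundamental class gives a moving statement.

\begin{cor}
Every tropical cycle of codimension one in $X$ is homologous to a tropical cycle whose support is regular. In particular, the new cycle has no facet at infinity.
\end{cor}

We close by carrying out the construction on a torus, compare \cite[Section 6.2]{JRS}.

\begin{example}
Let $X=\R^2/(l_1\Z\times l_2\Z)$. Let $A$ and $B$ be the circles through the origin in the directions $e_1$ and $e_2$, and consider
\[
a=p\,e_2\otimes A+q\,e_1\otimes B
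\]
with positive integers $p$ and $q$. On the fundamental rectangle, the maps $-px\,e_1\wedge e_2$ on $A$ and $qy\,e_1\wedge e_2$ on $B$ are primitives of $a$. They form a closed jump exactly when $pl_1=ql_2$, which is the vanishing of the eigenwave. In this case they are the jump of $f=\min(px,qy)$. The chain $b$ has coefficient $-pe_2$ above the diagonal $D$ and $qe_1$ below it. We obtain
\[
a-\partial b=(qe_1+pe_2)\otimes D-q\,e_1\otimes A-p\,e_2\otimes B,
\]
which is the tropical cycle with weights $\gcd(p,q)$, $-q$ and $-p$ on $D$, $A$ and $B$.
\end{example}

\begin{thebibliography}{IKMZ}

\bibitem[Aks]{Aks} E.~Aksnes, \emph{Tropical Poincar\'e duality spaces}, arXiv:2112.03680.

\bibitem[AP]{AP} O.~Amini and M.~Piquerez, \emph{Tropical Clemens--Schmid sequence and existence of tropical cycles with a given cohomology class}, arXiv:2012.13142.

\bibitem[Bj80]{Bj80} A.~Bj\"orner, \emph{Shellable and Cohen--Macaulay partially ordered sets}, Trans. Amer. Math. Soc. \textbf{260} (1980), 159--183.

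\bibitem[Bj82]{Bj82} A.~Bj\"orner, \emph{On the homology of geometric lattices}, Algebra Universalis \textbf{14} (1982), 107--128.

\bibitem[CLS]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[FR]{FR} G.~Fran\c cois and J.~Rau, \emph{The diagonal of tropical matroid varieties and cycle intersections}, Collect. Math. \textbf{64} (2013), 185--210; arXiv:1012.3260.

\bibitem[GS]{GS} A.~Gross and F.~Shokrieh, \emph{A sheaf-theoretic approach to tropical homology}, J. Algebra \textbf{635} (2023), 577--641; arXiv:1906.09245.

\bibitem[IKMZ]{IKMZ} I.~Itenberg, L.~Katzarkov, G.~Mikhalkin and I.~Zharkov, \emph{Tropical homology}, Math. Ann. \textbf{374} (2019), 963--1006.

\bibitem[JRS]{JRS} P.~Jell, J.~Rau and K.~Shaw, \emph{Lefschetz $(1,1)$-theorem in tropical geometry}, \'Epijournal G\'eom. Alg\'ebrique \textbf{2} (2018), Article 11; arXiv:1711.07900.

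\bibitem[JSS]{JSS} P.~Jell, K.~Shaw and J.~Smacka, \emph{Superforms, tropical cohomology, and Poincar\'e duality}, Adv. Geom. \textbf{19} (2019), 101--130.

\bibitem[MZ]{MZ} G.~Mikhalkin and I.~Zharkov, \emph{Tropical eigenwave and intermediate Jacobians}, in: Homological mirror symmetry and tropical geometry, Lect. Notes Unione Mat. Ital. 15, Springer, 2014, 309--349; arXiv:1302.0252.

\bibitem[Ric]{Ric} R.~Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. \textbf{175} (1968), 257--286.

\bibitem[Zha]{Zha} I.~Zharkov, \emph{The Orlik--Solomon algebra and the Bergman fan of a matroid}, arXiv:1209.1651.

\end{thebibliography}

\end{document}
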